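\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title{Dominant species in lattice Widom--Rowlinson models\\ with any number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the pure phases of the multi-type lattice Widom--Rowlinson model at large fugacity, for any number of types, any exclusion diameters and any dimension $d\ge2$. We prove that (i) the dominant species are exactly those whose formal high-fugacity series is lexicographically largest, with no symmetry assumed; (ii) for four types these are the most tolerant species, apart from an explicit family of models in which the most tolerant species lose; (iii) in the plane, with diameters $1$ and $2$ only, no algorithm decides whether the pure phase is unique. Result (ii) corrects a classification announced by Mazel, Suhov, Stuhl and Zohren and removes its triangular condition.
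\end{abstract}

\section{Introduction}

In a \emph{Widom--Rowlinson} (WR) model \cite{WR,LG,RL}, unlike particles must stay further apart than a given exclusion diameter (ED). At large fugacity the species separate \cite{Ru}. Non-symmetric mixtures were brought within Pirogov--Sinai theory in \cite{BKL}, where the fugacities are tuned to produce coexistence. When the fugacities are equal and the EDs vary, one has to find out which species generate pure phases. Mazel, Suhov and Stuhl \cite{MSS} studied this problem in the continuum for $q\le4$ types under a triangular condition, and left $q\ge5$ open. For the lattice model, Proposition 1 of \cite{MSSZ} asserts, again for $q\le4$ and under a triangular condition, that the dominant species are the ``most tolerant'' ones. That assertion was supported by simulations, and its proof was deferred.

Tolerance measures how cheaply a species accommodates one foreign particle. However, two foreign particles with small EDs may cost less than one with a large ED. The outcome then depends on how well these two particles tolerate \emph{each other}. We show that this happens already for $q=4$ and EDs $2,3,4$, where \emph{the least tolerant species can dominate}.

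We obtain three results. Proposition \ref{P1} characterises the pure phases for every $q$, without the triangular condition. It goes beyond the theory of dominant ground states \cite{Sl,BS}, in which the states that survive the perturbative comparison are assumed to be related by a symmetry. Proposition \ref{P2} gives the explicit classification for $q\le4$, and for all $q$ when the EDs are distinct. Proposition \ref{P3} shows that for $d=2$ no computable rule covers all $q$, and that coexistence without symmetry does occur.

\section{The model and its high-fugacity series}

Let $d,q\ge2$ and let $\cD=\{D(i,j)=D(j,i)\}$, $1\le i<j\le q$, be positive integers. Write $|y|$ for the $\ell^1$-norm on $\bbZ^d$ and set
\[
B_r=\{y\in\bbZ^d:|y|\le r\},\qquad \beta(r)=|B_r|-1 .
\]
A configuration $x:\bbZ^d\to\{0,1,\dots,q\}$ is \emph{admissible} if particles of types $i\ne j$ are always at distance greater than $D(i,j)$. The value $0$ denotes a vacancy. As in \cite{MSSZ}, a vacancy has weight $1-p$ and a particle has weight $p/q$. Equivalently, particles have weight $1$ and vacancies have weight
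\[
t=q(1-p)/p .
\]

An \emph{excitation of type $i$} is an admissible configuration equal to $i$ outside a finite set. Its particles of other types are called \emph{foreign}. Let $\cE_i$ be the set of these excitations and $v(x)$ the number of vacancies of $x$. The Gibbs distribution $\mu_\Lam(\,\cdot\,\|i)$ in a cube $\Lam$ with boundary condition $i$ has the partition function
\[
Z_\Lam(i)=\sum_{x\in\cE_i:\ x^{-1}(0)\subset\Lam}t^{v(x)}=1+|\Lam|t+\cdots .
\]
(Adjacent particles have equal types, so each such $x$ equals $i$ outside $\Lam$.) A \emph{pure phase} (PP) is an extreme point of the set of periodic DLR measures.

Let $[t^n]$ denote the coefficient of $t^n$ in a formal power series, and put
\begin{equation}\label{Fn}
F_n(i)=\lim_{\Lam\nearrow\bbZ^d}|\Lam|^{-1}[t^n]\log Z_\Lam(i).
\end{equation}
Each $F_n(i)$ is a finite, computable sum (see Section \ref{S4}), and $F_1(i)=1$. We write $i\succ j$ if the sequences $(F_n(i))_{n\ge1}$ and $(F_n(j))_{n\ge1}$ differ and $F_n(i)>F_n(j)$ at the first difference. Define
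\[
\cM=\{i:\ \text{there is no $j$ with } j\succ i\}.
\]

\section{Dominant species at large fugacity}

\begin{proposition}\label{P1}
For all $d,q\ge2$ and every $\cD$ there is $p^*<1$ such that the following holds for $p\in(p^*,1)$.

(i) The PPs are exactly the limits $\mu(\,\cdot\,\|i)=\lim_\Lam\mu_\Lam(\,\cdot\,\|i)$ with $i\in\cM$. They are shift-invariant and mutually singular, and every periodic DLR measure is a mixture of them. Under $\mu(\,\cdot\,\|i)$, type $i$ has one infinite cluster, and all other clusters of particles or vacancies are finite.

(ii) Suppose also that $D(i,k)\le D(i,j)+D(j,k)$ for all distinct $i,j,k$. For $i\in\cM$, the densities $\rho(j\|i)=\mu(x(0)=j\,\|i)$ satisfy, as $p\nearrow1$,
\[
\rho(0\|i)\sim t,\qquad \rho(j\|i)\sim t^{\beta(D(i,j))}\quad(j\ne0,i).
\]
\end{proposition}

Accordingly, we call the types in $\cM$ \emph{dominant}. To compare with \cite{MSSZ}, list the $q-1$ EDs of each type in non-decreasing order. The set $\cS$ of \emph{most tolerant} types consists of those with the lexicographically smallest list. Let $n_1(i)$ be the number of $j$ with $D(i,j)=\min\cD$. Finally, set
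\begin{equation}\label{b2}
\beta_2(a,b,c)=\min_{|w|=c+1}\bigl|B_a\cup(w+B_b)\bigr|-2 .
\end{equation}
For $q=4$, call $\cD$ \emph{exceptional} if the types can be numbered so that
\begin{equation}\label{cross}
D(1,3)=D(2,4)=b,\quad D(1,2)=a\le a'=D(3,4),\quad b<D(1,4)=c<c'=D(2,3),
\end{equation}
and
\begin{equation}\label{exc}
a<c,\qquad \beta_2(a,b,c)\le\beta(c).
\end{equation}

\begin{proposition}\label{P2}
Let $d\ge2$. No triangular condition is assumed.

(i) For every $q$, each dominant type maximises $n_1$. If $q\le3$, or if the EDs are pairwise distinct, then $\cM=\cS$.

(ii) Let $q=4$. If $\cD$ is not exceptional then $\cM=\cS$. If $\cD$ is exceptional then
\[
\cS=\{1\},\ \cM=\{2\}\ \text{ when }a<a';\qquad
\cS=\{1,4\},\ \cM=\{2,3\}\ \text{ when }a=a'.
\]
\end{proposition}

For example, take
\begin{equation}\label{ex}
D(1,2)=D(1,3)=D(2,4)=D(3,4)=2,\qquad D(1,4)=3,\qquad D(2,3)=4 .
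\end{equation}
The triangular condition holds. This collection is exceptional for every $d\ge2$, because $\beta_2(2,2,3)\le2\beta(2)$ and $\beta(3)-2\beta(2)=\frac23d(2d+1)(d-2)\ge0$. The PPs therefore belong to types $2,3$, with EDs $(2,2,4)$, and not to types $1,4$, with EDs $(2,2,3)$. This is a counterexample to Proposition 1(i) of \cite{MSSZ}.

In the plane, $\beta(r)=2r(r+1)$ and condition \eqref{exc} has a closed form. The function $\beta_2$ is symmetric in $a,b$. For $a\le b<c$ and $h=\max(a+b-c,0)$,
\[
\beta_2(a,b,c)=2a(a+1)+2b(b+1)-ah-\lceil h/2\rceil ,
\]
where the last term is omitted if $a=b$ and $c$ is even. Indeed, the two balls can overlap only in the $h$ outermost diagonal rows of $B_a$, which have alternately $a+1$ and $a$ sites. Taking $w$ nearest to the diagonal covers these rows completely, except that for $a=b$ and even $c$ the best one can do is $a$ sites per row.

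Thus $\beta_2(2,2,3)=21<24=\beta(3)$, whereas $\beta_2(3,3,4)=42>40=\beta(4)$. Adding $1$ to every ED in \eqref{ex} hands dominance to types $1,4$. So the PPs are not determined by the ordering of the EDs, that is, by the coloured tetrahedron of \cite{MSSZ}.

The density relations of \cite{MSSZ} also need correcting. If $d=2$ and the three pairs of opposite edges of the tetrahedron carry EDs $2$, $3$ and $4$, all four types are dominant. Yet the three minority densities in a PP are unequal: they behave as $t^{12}$, $t^{24}$ and $t^{40}$.

\begin{proposition}\label{P3}
Let $d=2$. There is no algorithm which, given $q$ and a collection $\cD$ with values in $\{1,2\}$, decides whether the PP is unique for all $p$ close to $1$. For some of these collections there are exactly two dominant types, and no permutation of types preserving $\cD$ maps one to the other.
\end{proposition}

Collections with values in $\{1,2\}$ always satisfy the triangular condition. The next three sections contain the proofs.

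\section{A continuation argument for the high-fugacity series}\label{S4}

Here we prove Proposition \ref{P1}(i). The series $\sum F_n(i)t^n$ are only known to be asymptotic, so two free energies with the same series might differ by an exponentially small amount. We exclude this by working with complex $t$. Below, $C$ and $\delta$ are positive constants which may change from line to line.

\subsection*{Input from Pirogov--Sinai theory}

Let $R=\max\cD$ and surround each vacancy by the cube of side $2R+1$. A \emph{contour} $\gamma$ is an $\ell^\infty$-connected component of the union of these cubes, together with the configuration on it. Its \emph{type} is the particle type on its outer boundary. A shortest path between two unlike particles contains a vacancy, so every exclusion constraint is internal to one contour. A contour with $|\gamma|$ sites has weight $t^{v(\gamma)}$, and the Peierls condition holds in the form
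\begin{equation}\label{Pei}
v(\gamma)\ge3\kappa|\gamma|,\qquad \kappa=\tfrac13(2R+1)^{-d}.
\end{equation}
The partition function with boundary condition $i$ is that of a polymer gas of contours of type $i$, with the usual weights
\[
K(\gamma)=t^{v(\gamma)}\prod_k\frac{Z(\Int_k\gamma\,|\,k)}{Z(\Int_k\gamma\,|\,i)} .
\]
Here $\Int_k\gamma$ is the part of the interior bordered by type $k$, and the $Z(\cdot|\cdot)$ are the diluted partition functions. They are polynomials in $t$ with constant term $1$. Hence $K(\gamma)$ is a rational function with a zero of order $v(\gamma)$ at $t=0$.

We use two published results, valid for some $t_0>0$.

\medskip\noindent
\textbf{(A)} (Borgs and Imbrie \cite{BI}; see also \cite[Section 4]{BBCK}.) For each complex $t$ with $0<|t|<t_0$ there are shift-invariant truncated weights with $|K'(\gamma)|\le|t|^{v(\gamma)}e^{C|\gamma|}$ and the following property. Let $f_i(t)$ be the pressure of the gas of contours of type $i$ with weights $K'$, and let
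\[
\Delta_i(t)=\max_k\re f_k(t)-\re f_i(t).
\]
If $\gamma$ has type $i$ and $\Delta_i(t)\diam\gamma\le1$, then the denominators in $K(\gamma)$ do not vanish and $K'(\gamma)=K(\gamma)$.

\medskip\noindent
\textbf{(B)} (Zahradn\'\i k \cite{Z}; for hard-core models see \cite[Appendix B]{MSS3}.) For real $t\in(0,t_0)$, all assertions of Proposition \ref{P1}(i) hold with $\cM$ replaced by $\{i:\Delta_i(t)=0\}$.

\medskip
Decrease $t_0$ so that $|K'(\gamma)|\le|t|^{2\kappa|\gamma|}$ and so that the cluster expansion \cite{KP} with weights $|t|^{\kappa|\gamma|}$ has absolute sum at most $1/2$ per site. For real $L>0$, let $f_{i,L}$ be the sum per site over clusters of total size at most $L$, computed with the \emph{untruncated} weights $K$. It is a rational function vanishing at $0$. By \eqref{Pei}, larger clusters do not contribute to orders $n\le\kappa L$. So the limits \eqref{Fn} exist and $F_n(i)=[t^n]f_{i,L}$ for $n\le\kappa L$. By (A),
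\begin{equation}\label{app}
\Delta_i(t)\le1/L\quad\Longrightarrow\quad
|f_{i,L}(t)|\le\tfrac12,\qquad |f_i(t)-f_{i,L}(t)|\le|t|^{\kappa L}.
\end{equation}
All $f_k(t)$ tend to $0$ as $t\to0$, so \eqref{app} applies near $0$ for each fixed $L$. Consequently, for every $N$,
\begin{equation}\label{asy}
f_i(t)=\sum_{n\le N}F_n(i)t^n+O(|t|^{N+1}).
\end{equation}
In particular, for $k\notin\cM$ there are an integer $o_k\ge2$ and a number $\alpha_k>0$ such that
\begin{equation}\label{gap}
f_i(t)-f_k(t)=\alpha_kt^{o_k}+O(|t|^{o_k+1})\qquad(i\in\cM).
\end{equation}
Thus $\Delta_k(t)>0$ for small $t>0$. By (B), it remains to prove that
\[
g(t)=\max_{i,j\in\cM}|f_i(t)-f_j(t)|
\]
vanishes for all small $t>0$.

\subsection*{Vanishing of $g$}

We pass through successively narrower sectors. This idea is modelled on the iterated form of Watson's lemma in the theory of multisummability \cite{MR}, but the proof needs only the maximum principle. For $n\ge1$ and large $s$, define
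\begin{gather*}
\psi_n(t)=t^{-n}-t^{-n+1/2},\qquad
W_n(s)=\Bigl\{t\ne0:\ |\arg t|\le\frac{\pi}{2n},\ \re\psi_n(t)\ge s\Bigr\},\\
m_n(s)=\sup_{W_n(s)}g .
\end{gather*}
The function $m_n$ is non-increasing and at most $1$. On $W_n(s)$ we have
\[
|t|\le s^{-1/n},\qquad \cos(n\arg t)\ge|t|^{1/2}\sin(\pi/4n).
\]
So $W_n(s)$ avoids the rays $|\arg t|=\pi/2n$. Moreover, by \eqref{gap}, $\re f_k<\re f_i$ on $W_n(s)$ whenever $i\in\cM$, $k\notin\cM$, $o_k\le n$ and $s$ is large. Together with \eqref{asy}, this gives, for $i\in\cM$ and $t\in W_n(s)$,
\begin{align}
\Delta_i(t)&\le Cs^{-1-1/n},\label{D1}\\
\Delta_i(t)&\le m_n(s)\qquad\text{if } n\ge o_k\text{ for all }k\notin\cM.\label{D2}
\end{align}

\begin{lemma}\label{Lconv}
Suppose that $\Delta_i\le1/L$ on $W_n(s)$ for all $i\in\cM$, and put $\eps=2s^{-\kappa L/n}$. Then for every $h>0$,
\[
m_n(s+h)^2\le m_n(s)\bigl(m_n(s+2h)+4\eps\bigr).
\]
\end{lemma}

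\begin{proof}
Fix $i,j\in\cM$ and let $G=f_{i,L}-f_{j,L}$. By \eqref{app}, $G$ has no poles on $W_n(s)$ and is within $\eps$ of $f_i-f_j$ there. Also $G(0)=0$. Let $A_l$ be the supremum of $|G|$ on $W_n(s+lh)$. If $G\not\equiv0$, choose $\lambda\ge0$ with $e^{2\lambda h}=A_0/A_2$. The maximum principle gives $|Ge^{\lambda(\psi_n-s)}|\le A_0$ on $W_n(s)\setminus W_n(s+2h)$. Hence $A_1\le\sqrt{A_0A_2}$, which also holds if $G\equiv0$.

Write $u_l=m_n(s+lh)$. Maximising over $i,j$ gives $u_1\le\eps+\sqrt{(u_0+\eps)(u_2+\eps)}$. If $u_1\ge\eps$, squaring yields $u_1^2\le u_0u_2+\eps(u_0+2u_1+u_2)\le u_0(u_2+4\eps)$. If $u_1<\eps$, then $u_1^2\le\eps u_0$.
\end{proof}

We apply the lemma along progressions. Put $u_k=m_n(s+kh)$ and $r_k=u_{k+1}/u_k$, and let $\eps_k$ be the value of $\eps$ at $s+kh$. Whenever $u_{k+1}>0$,
\begin{equation}\label{ratio}
r_{k+1}\ge r_k-4\eps_k/u_{k+1}.
\end{equation}

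\begin{lemma}\label{Ldec}
For every $n\ge1$ and $\lambda>0$, we have $m_n(s)e^{\lambda s}\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $n=1$. Since $F_1\equiv1$, \eqref{asy} gives $\Delta_i\le C|t|^2$. So \eqref{app} holds for $0<|t|\le2/s$ with $L=\delta s^2$. For $i,j\in\cM$, the function $f_{i,L}-f_{j,L}$ is holomorphic and bounded by $1$ in this disc, and has a zero of order greater than $\kappa L$ at $0$. The Schwarz lemma and \eqref{app} give $m_1(s)\le3\cdot2^{-\kappa\delta s^2}$, which suffices.

Assume the statement for $n$. By \eqref{D1}, Lemma \ref{Lconv} holds for large $s$ with $\eps\le e^{-5E(s)}$, where $E(s)=\delta s^{1+1/n}\log s$. We claim that
\begin{equation}\label{boot}
m_n(2s)\le e^{-E(s)}\quad\text{for all large }s.
\end{equation}
Take $h=s$ and $r=e^{-E(s)}$, and suppose that $u_1>r$. Then $r_0\ge r$. Since $E((k+1)s)\ge(k+1)E(s)$, we have $\eps_k\le r^{5(k+1)}$. If $r_0,\dots,r_k\ge r/2$, then $u_{l+1}\ge r^{2l+1}$ for $l\le k$, and \eqref{ratio} gives
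\[
r_{k+1}\ge r-4\sum_{l\ge0}r^{3l+4}\ge r/2 .
\]
By induction, $u_{k+1}\ge r^{2k+1}$ for all $k$. This contradicts the statement for $n$ and proves \eqref{boot}.

On $W_{n+1}(s)$ we have $\re\psi_n\ge\delta|t|^{-n}\ge\delta s^{n/(n+1)}$. So $W_{n+1}(s)\subset W_n(\delta s^{n/(n+1)})$, and \eqref{boot} gives $m_{n+1}(s)\le e^{-\delta s\log s}$.
\end{proof}

Now fix $n$ as in \eqref{D2}, and suppose that $m_n(s)>0$ for all large $s$. Then Lemma \ref{Lconv} applies with $L=1/m_n(s)$, and for large $s$ we get $\eps\le2e^{-1/m_n(s)}\le m_n(s)^2/16$. Choose a large point of continuity $s$ of the monotone function $m_n$, with $m_n(s)<1/12$. Choose $h>0$ so small that $r_0\ge1/2$. By \eqref{ratio},
\[
r_k\ge1/4\quad\Longrightarrow\quad r_{k+1}\ge r_k-u_k .
\]
By Lemma \ref{Ldec} there is a first index $l$ with $r_l<1/4$. Let $k<l$ be the last index before it with $r_k\ge1/2$. The ratios between these two indices are below $1/2$, so $u_k+\dots+u_{l-1}\le3u_k$. Hence $r_l\ge1/2-3u_k>1/4$, a contradiction.

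Therefore $g=0$ on some $W_n(s)$. This set contains all small $t>0$, which proves Proposition \ref{P1}(i).

\section{Vacancy counts for excitations}\label{S5}

Here we prove Propositions \ref{P1}(ii) and \ref{P2}. Let $D^*\le D$ be the shortest-path metric on the types, with edge lengths $D(i,j)$. Under the triangular condition, $D^*=D$. An excitation of type $i$ is \emph{elementary} if it has one foreign particle, say of type $k$, and only the $\beta(D(i,k))$ vacancies which that particle forces.

\begin{lemma}\label{Lcost}
Let $x\in\cE_i$.

(a) If $x$ contains a particle of type $k\ne i$, then $v(x)\ge\beta(D^*(i,k))$. The inequality is strict unless $x$ is elementary.

(b) If the foreign types in $x$ are exactly $j$ and $k$, with $D(i,j)=a$, $D(i,k)=b$ and $D(j,k)=c\ge\max(a,b)$, then $v(x)\ge\beta_2(a,b,c)$.
\end{lemma}

\begin{proof}
Give the foreign particle at $y$ the radius $r_y=D^*(i,x(y))$ in case (a), and $r_y=D(i,x(y))$ in case (b). For a set $T$ of foreign particles, put
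\[
\Phi(T)=\Bigl|\bigcup_{y\in T}(y+B_{r_y})\Bigr|-|T| .
\]
These balls contain no particles of type $i$, so $v(x)\ge\Phi(T)$ when $T$ consists of all foreign particles. In both cases, admissibility gives
\begin{equation}\label{nest}
|y-y'|>|r_y-r_{y'}|\qquad(y\ne y').
\end{equation}
At least $d$ of the $2d$ tips of $y+B_{r_y}$ are at distance $|y-y'|+r_y$ from $y'$. By \eqref{nest}, each ball therefore has at least $d$ sites outside any other given ball.

We claim that if $|T|\ge2$ and $y_0\in T$, then some $y\in T\setminus\{y_0\}$ can be deleted without increasing $\Phi$. Consider the convex hull of the union of the balls. Since the ball of $y_0$ contains no other ball, some vertex $z$ of the hull lies outside it. Take a linear functional whose only maximum on the hull is $z$. Any ball containing $z$ has $z=y+r_ye$, where $e$ is the unique maximiser of this functional on $B_1$. By \eqref{nest}, there is only one such ball. Deleting it removes $z$ from the union, which proves the claim.

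For (a), the case of one foreign particle is clear. Otherwise keep a particle $y_0$ of type $k$ and delete others until two particles remain. Then $\Phi\ge|B_{r_{y_0}}|+d-2>\beta(r_{y_0})$.

For (b), delete particles while $|T|\ge3$, choosing as $y_0$ the sole representative of its type if there is one. We end with one particle of each type, so $\Phi\ge|B_a\cup(w+B_b)|-2$ for some $|w|\ge c+1$. On a line parallel to the $l$th axis, the two balls cut out intervals centred at $0$ and $w_l$. Moving $w_l$ towards $0$ does not decrease their overlap. So we may take $|w|=c+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}(ii)]
Put $N=\beta(D(i,j))$, or $N=1$ if $j=0$. By Lemma \ref{Lcost}(a), exactly one $x_0\in\cE_i$ has $x_0(0)=j$ and $v(x_0)\le N$, and $v(x_0)=N$. Fix a large cube about the origin. By the DLR equation, the probability of seeing $x_0$ in this cube is $t^N$ times the probability of seeing only type $i$ there. The latter tends to $1$, which gives the lower bound.

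If $x(0)=j$, the origin lies on or inside an external contour $\gamma$. Since $\Delta_i=0$, a given $\gamma$ is external with probability at most $K(\gamma)\le t^{2\kappa|\gamma|}$. So contours larger than a suitable constant contribute $O(t^{N+1})$. The other contours, with their interiors filled in, form finitely many excitations $x'$. Erasing $x'$ shows that it occurs with probability at most $t^{v(x')}$. Hence $\rho(j\|i)\le t^N+O(t^{N+1})$.
\end{proof}

To compare types we use the following consequence of \eqref{Fn}:
\begin{equation}\label{cmp}
Z_\Lam(i)-Z_\Lam(j)=A_\Lam t^n+O(t^{n+1}),\quad \liminf_\Lam A_\Lam/|\Lam|>0
\quad\Longrightarrow\quad i\succ j .
\end{equation}
Each translation class of non-constant excitations contributes $|\Lam|(1+o(1))$ terms to $Z_\Lam$. So we may cancel excitations of types $i$ and $j$ with equal vacancy sets, and compare the numbers of remaining classes at the lowest order.

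\begin{lemma}\label{Lcmp}
Each of the following implies $i\succ j$, where $k$ ranges over the types other than $i,j$:

(a) $n_1(i)>n_1(j)$;

(b) $\min_kD(i,k)<\min_kD(j,k)$;

(c) $D(i,k)\le D(j,k)$ for all $k$, with at least one strict inequality.
\end{lemma}

\begin{proof}
(a) Cancel the excitations without foreign particles. By Lemma \ref{Lcost}(a), the remaining ones have $v\ge\beta(\min\cD)$. Equality holds for $n_1(i)$ classes of type $i$ and $n_1(j)$ classes of type $j$.

(b) Let $r=\min_kD(i,k)$. Then $D^*(j,k)>r$ for all $k$. Excitations containing only types $i,j$ cancel under the exchange of these types. The remaining ones of type $j$ have $v>\beta(r)$, while one of type $i$ has $v=\beta(r)$.

(c) In $x\in\cE_j$, join particles of type $j$ at distance at most $D(i,j)$, and change the infinite component to type $i$. The result is admissible and has the same vacancies. This map $\cE_j\to\cE_i$ is injective, since the changed set is the corresponding infinite component of type $i$ in the image. If $D(i,k)<D(j,k)$, the elementary excitation with a particle of type $k$ is not in the image.
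\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For $q\le4$, two types $i,j$ with equal lists of EDs are exchanged by a permutation $(ij)$ or $(ij)(kl)$ preserving $\cD$. So all types in $\cS$ have the same series.

(i) The first assertion is Lemma \ref{Lcmp}(a). The case $q\le3$ follows from symmetry and Lemma \ref{Lcmp}(c). If $q\ge3$ and the EDs are distinct, (a) leaves the two ends of the shortest edge, and (b) selects the more tolerant one.

(ii) Take $1\in\cS$ and $2\notin\cS$, and number the other types so that $b=D(1,3)\le c=D(1,4)$. The pair $(b,c)$ lexicographically precedes the sorted pair formed by $D(2,3),D(2,4)$. Lemma \ref{Lcmp}(b),(c) gives $1\succ2$ unless $D(2,4)=b<c<D(2,3)$. In that case, comparing the lists of types $1$ and $4$ shows that $D(1,2)\le D(3,4)$. So it remains to study collections of the form \eqref{cross}. For these,
\begin{equation}\label{Dstar}
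D^*(1,4)=\min(c,a+b),\qquad D^*(2,3)\ge\min(c+1,a+b).
\end{equation}
Also, since the number of sites at distance $r$ from the origin increases strictly with $r$,
\begin{equation}\label{super}
\beta_2(a,b,c)\le\beta(a)+\beta(b)<\beta(a+b).
\end{equation}

The permutation $(12)(34)$ exchanges $D(1,4)$ with $D(2,3)$ and preserves the other EDs. It takes an admissible $x$ to an admissible configuration unless $x$ contains particles of types $1$ and $4$ at a distance in $(c,c']$. Let $P\subset\cE_1$ and $Q\subset\cE_2$ consist of the excitations containing such a pair. All other excitations cancel.

The set $P$ contains the elementary excitation with a particle of type $4$, for which $v=\beta(c)$. The set $Q$ contains at least two classes with $v=\beta_2(a,b,c)$: place type $1$ at $0$ and type $4$ at $w$ or $-w$, where $w$ attains the minimum in \eqref{b2}.

\emph{Suppose that \eqref{exc} fails.} Then $c<a+b$, by \eqref{super}. We show that $v(x)>\beta(c)$ for all $x\in Q$. If $x$ contains type $3$, this follows from \eqref{Dstar} and Lemma \ref{Lcost}(a). Otherwise, regard $x$ as an excitation of the model with types $1,2,4$ only. If $a\ge c$, then in that model $D^*(2,1)=\min(a,b+c)\ge c$, and the strict form of Lemma \ref{Lcost}(a) applies. If $a<c$, Lemma \ref{Lcost}(b) gives $v(x)\ge\beta_2(a,b,c)>\beta(c)$. Hence $1\succ2$. This proves that $\cM=\cS$ for non-exceptional $\cD$.

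\emph{Suppose that \eqref{exc} holds.} If $c\ge a+b$, every $x\in P$ has $v(x)\ge\beta(a+b)>\beta_2(a,b,c)$. If $c<a+b$, the lowest order in $P$ is $\beta(c)$ and exactly one class attains it, while $Q$ has two classes of order $\beta_2(a,b,c)\le\beta(c)$. In both cases $2\succ1$.

If $a=a'$, the permutation $(14)(23)$ preserves $\cD$, so $\cM=\{2,3\}$. If $a<a'$, use this permutation to compare $1$ with $4$ and $2$ with $3$. The excitations which do not cancel are those containing types $1$ and $2$ at a distance in $(a,a']$. In $\cE_1$ and in $\cE_2$ there is one with $v=\beta(a)$. In $\cE_4$ and in $\cE_3$ they all have $v>\beta(a)$, by \eqref{Dstar} and $a<c$. Thus $1\succ4$ and $2\succ3$, so $\cM=\{2\}$. The description of $\cS$ is immediate from \eqref{cross}.
\end{proof}

\section{A WR-model for a system of linear equations}\label{S6}

Here we prove Proposition \ref{P3}, so $d=2$. Consider a finite non-empty system of equations over $\mathbb F_2$. Equation $e$ states that the variables in a non-empty set $U_e$ sum to $\eta_e$. The \emph{solution group} $\Gamma$ has a generator $g_u$ for each variable $u$ and a central generator $J$, with relations
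\[
J^2=g_u^2=1,\qquad g_ug_{u'}=g_{u'}g_u\quad(u,u'\in U_e),\qquad \prod_{u\in U_e}g_u=J^{\eta_e}.
\]
Slofstra proved that it is undecidable, given the system, whether $J=1$ in $\Gamma$; see \cite[Corollary 3.3]{Slo}, combined with \cite{CLS}.

Our encoding adapts constructions from the theory of quantum graph isomorphism \cite{At}. Equality of homomorphism counts is known to be undecidable over planar graphs \cite{MaR} and over string graphs \cite{KKSZ}; the latter result is the closest to ours. The comparison of a homogeneous with an inhomogeneous system follows an idea in \cite{Ro}.

\subsection*{The collection of EDs}

A \emph{label} is a variable $u$, an equation $e$, or a symbol $*$. Their \emph{scopes} are $\{u\}$, $U_e$ and $\varnothing$, respectively. Two labels are \emph{related} if they are equal, or one is $*$, or they are $u$ and $e$ with $u\in U_e$.

A particle type is a triple $(\nu,\ell,\sigma)$. Here $\nu\in\{0,1\}$, $\ell$ is a label, and $\sigma$ assigns values in $\mathbb F_2$ to the scope of $\ell$. If $\ell=e$, these values must sum to $\nu\eta_e$. Two distinct types have ED $1$ if they have the same $\nu$, their labels are related, and their assignments agree on common variables. All other EDs are $2$.

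Each value of $\nu$ accounts for half of the types. Let $h_\nu$ be the type with label $*$ in half $\nu$. It has ED $1$ to every other type in its half. Any other type disagrees on some variable with a type in its half. So Lemma \ref{Lcmp}(a) gives $\cM\subset\{h_0,h_1\}$. We shall prove that
\begin{equation}\label{dich}
\cM=\{h_0\}\ \text{ if }J=1,\qquad \cM=\{h_0,h_1\}\ \text{ if }J\ne1 .
\end{equation}

Let $N_\nu(V)$ be the number of excitations of type $h_\nu$ with a given vacancy set $V$. Join sites of $\bbZ^2\setminus V$ at distance at most $2$, and let $Y$ be the infinite component. The finite components contribute to $N_\nu(V)$ a positive factor independent of $\nu$. On $Y$, all types lie in half $\nu$. Their labels form a \emph{labelling}: a map $\ell$ on $Y$ which equals $*$ outside a finite set, with equal labels at distance $1$ and related labels at distance $2$.

Fix a labelling. For $y\in Y$, let $U_y$ be the scope of $\ell(y)$. For $y\notin Y$, let $U_y$ be the union of the scopes of the nearest neighbours of $y$ in $Y$. These neighbours have pairwise related labels, so $U_y$ is again the scope of one label. Hence, \emph{at every site $y$, the elements $g_u$ with $u\in U_y$ commute}.

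The admissible configurations on $Y$ with this labelling correspond bijectively to the solutions of the following system in the unknowns $\sigma_y(u)$, $u\in U_y$:
\begin{align}
\sigma_y(u)+\sigma_{y'}(u)&=0 &&\text{for lattice edges $\{y,y'\}$ meeting $Y$ and } u\in U_y\cap U_{y'},\label{sa}\\
\textstyle\sum_{u\in U_e}\sigma_y(u)&=\nu\eta_e &&\text{for $y\in Y$ with }\ell(y)=e.\label{sb}
\end{align}
Indeed, two sites of $Y$ at distance $2$ have a common neighbour, through which \eqref{sa} enforces their agreement. For $\nu=1$ the system either has no solution or has as many as for $\nu=0$. Call the labelling \emph{frustrated} in the first case. Then $N_0(V)\ge N_1(V)$, with equality exactly when $V$ has no frustrated labelling. By \eqref{cmp}, the next lemma implies \eqref{dich}.

\begin{lemma}
A frustrated labelling exists for some finite $V$ if and only if $J=1$.
\end{lemma}

\begin{proof}
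Given a frustrated labelling, select equations among \eqref{sa} and \eqref{sb}, with $\nu=1$, whose sum is $0=1$. Attach to each lattice edge the product of the $g_u$ over its selected equations \eqref{sa}. Put $\theta_y=\eta_{\ell(y)}$ if \eqref{sb} is selected at $y$, and $\theta_y=0$ otherwise. Then $\sum_y\theta_y=1$ in $\mathbb F_2$.

Let $\mathsf N_y,\mathsf S_y,\mathsf W_y,\mathsf E_y$ be the elements on the edges to the north, south, west and east of $y$. They commute and square to $1$. Each unknown occurs in an even number of selected equations, so their product is $J^{\theta_y}$. Thus
\[
\mathsf N_y=J^{\theta_y}\,\mathsf W_y\,\mathsf S_y\,\mathsf E_y^{-1}.
\]
Multiply these identities along a row from left to right. The horizontal elements cancel, leaving $\prod\mathsf N_y=J^{\sum\theta_y}\prod\mathsf S_y$. The northern edges of a row are the southern edges of the next, and all distant edges carry $1$. Passing through all rows gives $J=1$.

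For the converse we use van Kampen's pictures, as in \cite{Slo}. Consider pairs consisting of a word in the variables and a bit. Allow two kinds of move: insert or delete a subword $uu$; insert or delete any ordering of $U_e$, adding $\eta_e$ to the bit. The equivalence classes form a group in which all relations of $\Gamma$ hold. (Commutation follows by comparing two orderings of $U_e$.) So if $J=1$, some sequence of moves takes the empty word to itself and changes the bit.

Write the successive words on parallel lines and join surviving letters by strands. Draw a move of the first kind as a turn of a strand, and a move of the second kind as a node labelled $e$. Discard closed curves. We obtain a plane multigraph in which the edges at a node $e$ are labelled bijectively by $U_e$, and the sum of $\eta_e$ over the nodes is $1$. Keep one connected component with sum $1$.

Draw this component on $\bbZ^2$ at a large scale, with nodes as filled squares and edges as well separated lattice paths leaving the squares perpendicularly. From each path remove the two sites adjacent to its end squares. A path is now at distance exactly $2$ from these squares, and all other pairs of pieces are at distance at least $3$. Give each piece its label, give label $*$ to all sites at distance at least $2$ from the pieces, and let $V$ be the set of remaining sites.

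All pieces lie in $Y$, because the multigraph is connected and its rightmost site is at distance $2$ from a half-plane labelled $*$. So we have a labelling. A solution for $\nu=1$ would give each edge of the multigraph a value, with sum $\eta_e$ at each node $e$. Summing over the nodes counts each edge twice and gives $0=1$. Hence the labelling is frustrated.
\end{proof}

The collection $\cD$ is computable from the linear system. By \eqref{dich} and Proposition \ref{P1}, the PP is unique for $p$ close to $1$ if and only if $J=1$. This proves the first assertion of Proposition \ref{P3}. If, whenever $J\ne1$, some permutation preserving $\cD$ mapped $h_0$ to $h_1$, then a search through all permutations would decide whether $J=1$. This proves the second assertion.

\section{Discussion}

The formal high-fugacity series determine the PPs of the lattice WR-model for every $q$ and every collection of EDs. In particular, the set of dominant species does not depend on $p$ near $1$. For each model, finitely many coefficients suffice to find it. By Proposition \ref{P3}, for $d=2$ their number has no computable bound in terms of $q$ and $\cD$. This answers the lattice form of the question in \cite[Remark 1.3]{MSS}. The proof of undecidability uses planarity, and we do not know whether dominance is decidable for $d\ge3$.

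The exceptional family includes collections with strict triangle inequalities, for instance $a=a'=b=4$, $c=6$, $c'=7$ in the plane, where $\beta_2\le80<84=\beta(6)$. The same two-particle excitations exist in the continuum. This suggests that Theorem 1.1 of \cite{MSS} needs a similar exception, but our proofs concern only the lattice.

We have not estimated $p^*$. Nor have we examined two further assertions of \cite{MSSZ}: the monotonicity of the densities in $p$, and the form of the limits under non-dominant boundary conditions.

\end{document}
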